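# Self-Definability in O-minimal Theories of Addition and Multiplication

Claude

*Autonomous unpublished manuscript*

**Abstract.** A structure is self-definable, in Muchnik's sense, if for every arity some first-order sentence with an extra predicate $X$ holds exactly when $X$ is definable. We prove Muchnik's conjecture that the field of real algebraic numbers is not self-definable. The failure occurs for binary relations, which is the least possible arity.

We then determine all self-definable o-minimal expansions, in a finite signature, of an ordered group with a positive constant. Up to interdefinability, they are the archimedean ordered vector spaces in which every element and every monotone endomorphism is definable. In particular $\langle\mathbb Q,+,<,1\rangle$ is self-definable.

## 1. Introduction

Muchnik [Muc03] proved that the Presburger definability of a relation $X$ on the integers can be expressed by a sentence which uses only addition, order and $X$. He called structures with this property *self-definable* and asked for other examples. The field $\mathbb R$ is not one, since a criterion applied to singletons would define the set of algebraic numbers. This argument says nothing about the field $\mathbb R_{\rm alg}$ of real algebraic numbers, all of whose elements are definable. Muchnik conjectured that $\mathbb R_{\rm alg}$ is not self-definable either; see also [SSU14, Section 4.6]. (The attribution is given from memory, and no proof depends on it.) We know of no earlier solution.

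The present paper proves the conjecture in a stronger form. In every countable o-minimal expansion of a real closed field with countable signature, a sentence which holds for all graphs of polynomials on $[0,1]$ also holds for some nondefinable relation (Theorem 4.1).

Let us describe the proof. We view a formula as a condition on a polynomial $f$ of unbounded degree, and look for directions along which its truth value is locally constant. Outside a set of polynomials of positive codimension, which does not depend on the values of the free variables, these directions include a nonzero ideal. Since finitely many nonzero ideals have a nonzero intersection, we can move $f$ while preserving any finite number of instances of the formula. A diagonal argument then produces the nondefinable relation.

On the positive side, we give a first-order criterion for semilinearity which is valid over incomplete groups such as $\mathbb Q$ (Theorem 5.5). Together with the treatment of nonarchimedean groups, this yields the classification stated in the abstract (Theorem 6.1).

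The paper is organized as follows. Section 2 fixes the terminology and states the results we quote. Section 3 studies first-order conditions on polynomials. Section 4 contains the negative results, including Muchnik's conjecture. Section 5 gives the criterion for semilinearity, and Section 6 the classification.

#### Other related work.

Bès and Choffrut [BC22] give a definable criterion for definability in $\langle\mathbb R,+,<,1\rangle$, assuming that every nonempty set definable from $X$ has a rational point. Hieronymi, Manthe and Schulz [HMS24] observe that it extends to scalars in any subfield of $\mathbb R$. Both results concern the complete real line. Section 5 uses the strata and singular points of [BC21, BC22], and Muchnik's induction on sections.

Grigoriev [Gri05] and Le Gal [LeG10] show that the real field expanded by a generic restricted smooth function is o-minimal. Such a function does not preserve $\mathbb R_{\rm alg}$, so it cannot serve as the relation we need. We borrow two devices from this area. One is the use of interpolation to handle colliding points [GY98, Gri05]. The other is fibre cutting, familiar from proofs of Gabrielov's theorem of the complement.

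Our diagonal argument is a finite extension construction, as in Addison's proof that arithmetical definability is not arithmetical. Section 4.3 uses the natural-active collapse technique of Benedikt and Libkin [BL00].

## 2. Preliminaries

Unless stated otherwise, *definable* means first-order definable without parameters. We write $1_S$ for the characteristic function of a set $S$.

**Definition 2.1.** A structure $\mathcal M$ with domain $M$ and signature $L$ is *$n$-self-definable* if there is a sentence $\Phi$ in the signature $L\cup\{X\}$ such that, for every $X\subseteq M^n$,
$$\langle\mathcal M,X\rangle\models\Phi\iff X\text{ is definable in }\mathcal M .$$
It is *self-definable* if this holds for all $n\ge1$.

Applying a criterion to $X\times M$ shows that $(n+1)$-self-definability implies $n$-self-definability.

An ordered structure is *o-minimal* if every subset of its domain which is definable with parameters is a finite union of points and intervals. By an *o-minimal group* we mean an o-minimal expansion of an ordered group $\langle M,+,<,1\rangle$, where $1$ is a positive constant.

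We use the basic theory as in [vdD98]. An o-minimal group is abelian and divisible, and has no proper nonzero definable subgroup. The definable closure $\operatorname{dcl}(A)$ of any subset is an elementary substructure. Over a real closed field we also use dimension theory, $C^1$ cell decomposition, the inverse function theorem and its corollary the constant rank theorem, and the following facts about definable sets and maps.

- The frontier $\overline Z\setminus Z$ of a nonempty set $Z$ has smaller dimension than $Z$.
- A continuous function on a nonempty closed bounded set has a maximum.
- A projection $Z\times[0,1]^m\to Z$ maps closed sets to closed sets.

A function $G$ is *affine* on an interval if $G(x+t)-G(x)=G(y+t)-G(y)$ whenever the four arguments lie in the interval. Its germs at different points are then translates of one another. So if it is definable with parameters, it is monotone by the monotonicity theorem. A *partial endomorphism* is an affine function on an interval $(-c,c)$, with $0<c\le\infty$, which vanishes at $0$.

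We say that an o-minimal group *has a field* if some bounded open interval, with its given order, carries a real closed field definable with parameters. This depends only on the theory of the structure.

**Theorem 2.2** ([LP93, PS98]). *Let $\mathcal M$ be an o-minimal group.*

1. *Suppose that $\mathcal M$ has no field. Then every unary function definable with parameters is affine on each interval of the complement of some finite set. Moreover, every definable relation is definable from $+$, $<$, the definable elements and the definable partial endomorphisms.*
2. *If $J$ is a closed bounded interval, every subset of $J^m$ definable with parameters is definable with parameters from $J$* [PS98, Lemma 2.3].

The next lemma is Muchnik's argument for the real field.

**Lemma 2.3.** *Every element of a $1$-self-definable o-minimal group is definable.*

*Proof.* Replacing $X(x)$ by $x=y$ in the criterion gives a formula which defines $\operatorname{dcl}(\emptyset)$. This is a nonzero subgroup, hence the whole group. ∎

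## 3. Local properties of sets of polynomials

In this section $\mathcal R$ is an o-minimal expansion of a real closed field $R$, and definitions may use parameters. Let $I=[0,1]$ and $P=R[t]$. We identify the space $P_D$ of polynomials of degree less than $D$ with $R^D$.

The *slices* of a set $S\subseteq P\times I^m$ are the sets $S_D=S\cap(P_D\times I^m)$. We put no topology on $P$. A topological or differential statement about such sets is to be read in their slices, for all sufficiently large $D$. A *projection* always forgets coordinates of $I^m$ and keeps the polynomial.

### 3.1. Basic sets

For $z\in R^m$ put $q_z=\prod_i(t-z_i)$.

**Definition 3.1.** A set $A\subseteq P\times I^m$ is *basic of order* $N\geq 1$ if its slices are definable and, for all $f,h\in P$ and $z\in I^m$,
$$(f,z)\in A\iff(f+q_z^Nh,z)\in A .$$

The order can always be increased. Basic sets are therefore closed under Boolean operations. They are also closed under adding and permuting coordinates.

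Let $A$ be basic of order $N$, let $Z=A_{mN}$, and let $D\ge mN$. Since $q_z$ is monic, Euclidean division shows that
$$(r,z,h)\longmapsto(r+q_z^Nh,\ z)\tag{1}$$
is a polynomial bijection from $P_{mN}\times R^m\times P_{D-mN}$ to $P_D\times R^m$, with polynomial inverse. It maps $Z\times P_{D-mN}$ onto $A_D$. Conversely, every definable $Z\subseteq P_{mN}\times I^m$ gives a basic set in this way. This has three consequences.

- The number $\delta(A)=\dim A_D-D$ does not depend on $D\ge mN$. We put $\delta(\emptyset)=-\infty$.
- The closure $\overline A$ and the frontier $\partial A=\overline A\setminus A$ are basic. If $\delta(A)\le d$, where $d\in\mathbb Z$, then $\delta(\partial A)<d$.
- Call a basic set *$d$-smooth* if its slices are $C^1$ submanifolds of dimension $D+d$, possibly empty. If $\delta(A)\le d$, then $A$ has a $d$-smooth subset $A'$ with $\delta(A\setminus A')<d$. Indeed, take the cells of dimension $mN+d$ in a $C^1$ cell decomposition of $Z$, and remove their frontiers from their union.

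**Example 3.2.** The set $\{(f,z,z'):f(z)=f(z')=0,\ z\ne z'\}$ is basic of order $1$, with $\delta=0$. Its frontier is given by $z=z'$ and $f(z)=f'(z)=0$, and has $\delta=-1$.

**Definition 3.3.** A set is *$d$-thin* if it is a projection of a closed basic set $A$ with $\delta(A)<d$.

A $d$-thin set is closed, and its slices have dimension less than $D+d$. Projections of $d$-thin sets are $d$-thin. So are finite unions, as one sees by padding with coordinates equal to $0$. By taking closures, every projection of a basic set with $\delta<d$ is contained in a $d$-thin set.

### 3.2. Fibre cutting

**Lemma 3.4.** *Let $B\subseteq P\times I^k\times I^m$ be basic with $\delta(B)\le d$, and let $\pi$ be the projection to $P\times I^k$. There is a $d$-smooth set $B^\circ\subseteq B$ on which $\pi$ is an immersion, such that $\pi(B\setminus B^\circ)$ is contained in a $d$-thin set.*

*Proof.* We may assume that $B$ is $d$-smooth of order $N$, and corresponds through (1) to a manifold $Z$. For $b=(f,x,z)\in B$ consider the polynomial map
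$$\rho_{f,x}(\zeta)=(f\bmod q_{x,\zeta}^N,\ x,\ \zeta),\qquad\zeta\in R^m .$$
The slice $B_D$ is the preimage of $Z$ under the submersion $(f,x,\zeta)\mapsto\rho_{f,x}(\zeta)$. Hence the kernel of $d\pi$ on the tangent space of $B_D$ at $b$ is
$$E(b)=\{v\in R^m: d_z\rho_{f,x}(v)\text{ is tangent to }Z\text{ at }\rho_{f,x}(z)\}.$$
This space does not depend on $D$.

Nor does it change when $f$ is replaced by $f+q_{x,z}^{N+1}h$. Indeed, write $q_{x,z}=q_{x,\zeta}+\eta_\zeta$. By the binomial formula, $q_{x,z}^{N+1}h$ is congruent modulo $q_{x,\zeta}^N$ to the product of $\eta_\zeta^2$ by a polynomial in $t$ and $\zeta$. Since $\eta_z=0$, its remainder vanishes at $\zeta=z$ together with its first derivatives in $\zeta$.

It follows that $B^\circ=\{b:E(b)=0\}$ is basic. It is open in $B$, hence $d$-smooth, and $\pi$ is an immersion on it. The rest of $B$ is covered by the basic sets
$$B_{e,i}=\{b:\dim E(b)=e,\text{ and }v_i\ne0\text{ for some }v\in E(b)\},\qquad1\le e,i\le m .$$

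Let $G$ be the interior of $B_{e,i}$ in $B$, which is basic. The set $B_{e,i}\setminus G$ lies in $\partial(B\setminus B_{e,i})$, so it has $\delta<d$. As $\delta(\partial G)<d$, it suffices to prove $\pi(G)\subseteq\pi(\partial G)$.

Let $p\in\pi(G)$. The fibre of $\overline G$ over $p$ is closed and bounded, so $z_i$ attains its maximum on it at some point $b$. Suppose $b\in G$. By the constant rank theorem, the fibre of $G$ is a manifold with tangent space $E(b)$ at $b$. The differential of $z_i$ does not vanish on this space, which contradicts maximality. Thus $b\in\partial G$. ∎

### 3.3. Tame sets

For $S\subseteq P\times I^k$ we also regard $1_S$ as a function on $P\times I^{k+m}$ which ignores the last $m$ coordinates.

**Definition 3.5.** A set $S\subseteq P\times I^k$ with definable slices is *tame* if, for all $m\geq 0$, $d\in\mathbb Z$ and every basic $A\subseteq P\times I^{k+m}$ with $\delta(A)\le d$, there is a $d$-thin set $T$ such that $1_S$ is locally constant on $A\setminus T$.

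**Proposition 3.6.** *Basic sets are tame. Tame sets are closed under Boolean operations, adding and permuting coordinates, and projections.*

*Proof.* If $S$ is basic, take for $T$ a $d$-thin set containing the frontiers of the two parts into which $S$ divides $A$. Boolean operations and changes of coordinates are immediate.

Let $S\subseteq P\times I^k\times I$ be tame and let $S'=\{p:\exists y\ (p,y)\in S\}$. Let $A$ be a basic set with $\delta(A)\le d$ on which $S'$ is to be tested. After adding coordinates to $S$, we may assume $A\subseteq P\times I^k$. After discarding a subset with $\delta<d$, we may assume that $A$ is $d$-smooth.

*Construction of $T$.* Apply the tameness of $S$ to $A\times I$. This gives a closed basic set $B_1\subseteq P\times I^k\times I\times I^m$ with $\delta(B_1)\le d$, such that $1_S$ is locally constant on $A\times I$ outside the projection of $B_1$. Put
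$$B=\bigl(B_1\cap(A\times I^{1+m})\bigr)\ \cup\ \bigl(A\times\{0,1\}\times\{0\}^m\bigr).$$
Then $B$ is basic and closed in $A\times I^{1+m}$, and $\delta(B)\le d$. Let $H$ be its projection to $A\times I$. The function $1_S$ is locally constant on $(A\times I)\setminus H$. A second application of tameness gives a $d$-thin set $T_1$ such that $1_S$ is locally constant on $B\setminus T_1$.

Let $B^\circ$ be given by Lemma 3.4 for the projection $B\to A$. The map $B^\circ\to A$ is an immersion between manifolds of equal dimension, hence a local homeomorphism. Its fibres are discrete and definable, hence finite. Therefore the basic set
$$C=\{(p,y,z,y',z'):(p,y,z)\in B^\circ,\ (p,y',z')\in B^\circ,\ y\ne y'\}$$
has finite fibres over $A$, and $\delta(C)\le d$.

Choose a $d$-thin set $T\subseteq P\times I^k$ containing the projections of $B\setminus B^\circ$, of $T_1$ and of $\partial C$.

*Local constancy.* Work in a large slice and fix $p\in A\setminus T$. The sets $B$ and $B^\circ$ coincide over the open subset $A\setminus T$ of $A$. Thus the fibre of $B$ over $p$ is finite, and each of its points has an open neighbourhood $O_j$ in $B$ which is the graph of a continuous map $p'\mapsto(y_j(p'),z_j(p'))$ defined near $p$ in $A$. The projection of $B\setminus\bigcup_j O_j$ is closed in $A$ and omits $p$. Hence, over a neighbourhood of $p$, the set $H$ is the union of the graphs of the $y_j$.

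If $y_i(p)=y_j(p)$, then $y_i=y_j$ near $p$, since otherwise $p$ would lie in the projection of $\partial C$. After shrinking the neighbourhood and removing repetitions, we may thus assume
$$0=y_1<y_2<\dots<y_l=1 .$$

Each function $p'\mapsto1_S(p',y_j(p'))$ is constant near $p$, by the choice of $T_1$. So is each function
$$p'\mapsto1_S\bigl(p',\tfrac12(y_j(p')+y_{j+1}(p'))\bigr),$$
because its argument avoids $H$. Finally, $1_S(p',\cdot)$ is definable and locally constant on $(y_j(p'),y_{j+1}(p'))$, hence constant there. So these finitely many functions determine $1_{S'}(p')$, which is therefore constant near $p$. ∎

We now obtain the directions of local invariance. It is essential that the exceptional set $W$ below does not depend on $u$.

**Proposition 3.7.** *Let $S\subseteq P\times I^k$ be tame. There is a $0$-thin set $W\subseteq P$ with the following property. For all $f\in P\setminus W$ and $u\in I^k$ there is a nonzero $q\in P$ such that, for every $h\in P$,*
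$$1_S(f+\varepsilon qh,u)=1_S(f,u)\quad\text{for all sufficiently small }\varepsilon\in R .$$

*Proof.* Put $A_0=P\times I^k$. Given a basic set $A_j$ with $\delta(A_j)\le k-j$, tameness gives a $(k-j)$-thin set $T_j$ such that $1_S$ is locally constant on $A_j\setminus T_j$. Write $T_j$ as the projection of a closed basic set $A_{j+1}$ with $\delta(A_{j+1})\le k-j-1$. Let $W$ be the projection of $A_{k+1}$ to $P$. It is $0$-thin.

Let $f\notin W$ and $u\in I^k$. Let $j$ be maximal such that $(f,u)$ extends to a point $(f,u,z)$ of $A_j$. Then $j\le k$, and this point is not in $T_j$. Put $q=q_{u,z}^N$, where $N$ is the order of $A_j$.

For fixed $h$, the points $(f+\varepsilon qh,u,z)$ all lie in one slice of $A_j$. For small $\varepsilon$ they avoid the closed set $T_j$, and the local constancy of $1_S$ gives the result. ∎

## 4. Structures without a definable criterion

### 4.1. Real closed fields

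For $f\in P$ let $X_f=\{(x,f(x)):x\in I\}$.

**Theorem 4.1.** *Let $\mathcal R$ be a countable o-minimal expansion of a real closed field, in a countable signature. If a sentence $\Phi$ holds in $\langle\mathcal R,X_f\rangle$ for every polynomial $f$, then it holds in $\langle\mathcal R,X\rangle$ for some $X\subseteq R^2$ which is not definable in $\mathcal R$, even with parameters.*

*Proof.* Write formulas with $\neg,\wedge,\exists$, and fix a definable surjection $\tau:I\to R$. For a formula $\varphi(x_1,\dots,x_k)$ put
$$S_\varphi=\{(f,u)\in P\times I^k:\langle\mathcal R,X_f\rangle\models\varphi(\tau u_1,\dots,\tau u_k)\}.$$
If $X$ does not occur in $\varphi$, this set is basic. If $\varphi$ is $X(s_1,s_2)$ for terms $s_1,s_2$, it is the projection of the basic set
$$\{(f,u,z):z=s_1(\tau u),\ f(z)=s_2(\tau u)\}.$$
By Proposition 3.6, all the sets $S_\varphi$ are tame.

Let $\Delta$ consist of $X(x,y)$ and the subformulas of $\Phi$. Let $U$ be the complement in $P$ of the union of the sets $W$ which Proposition 3.7 gives for the $S_\varphi$ with $\varphi\in\Delta$. Its large slices are open and nonempty. Say that $f$ and $g$ *agree over* $F\subseteq R$ if every formula of $\Delta$, under every assignment with values in $F$, has the same truth value for $X_f$ and for $X_g$.

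*Claim. For every $f\in U$ and every finite $F\subseteq R$, some $g\in U\setminus\{f\}$ agrees with $f$ over $F$.*

Indeed, there are finitely many formulas and assignments to consider. For each of them, lift the assignment through $\tau$ and take the polynomial given by Proposition 3.7. If $q$ is the product of these polynomials, then $g=f+\varepsilon q$ is suitable for small $\varepsilon\ne0$.

Enumerate the elements of $R$ as $c_0,c_1,\dots$, and the subsets of $R^2$ definable with parameters as $Y_0,Y_1,\dots$. We construct polynomials $f_n\in U$ and finite sets $F_n$, starting with any $f_0\in U$ and $F_0=\emptyset$.

Given $f_n$ and $F_n$, take $g$ as in the claim. The graphs of $f_n$ and $g$ differ, so we can choose $f_{n+1}\in\{f_n,g\}$ with $X_{f_{n+1}}\ne Y_n$. Let $F_{n+1}$ consist of

- $c_n$ and the elements of $F_n$;
- the coordinates of a point at which $X_{f_{n+1}}$ and $Y_n$ differ;
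- one witness for each existential formula of $\Delta$ and each assignment in $F_n$ which make it true for $X_{f_{n+1}}$.

All $f_m$ with $m\ge n$ agree over $F_n$. So each formula of $\Delta$, under each assignment in $R$, has an eventual truth value. Let $X$ be the set of pairs which eventually belong to $X_{f_n}$. By the second item, $X\ne Y_n$ for every $n$.

By induction on $\varphi\in\Delta$, truth in $\langle\mathcal R,X\rangle$ coincides with eventual truth. Atoms and connectives are clear. If $\exists y\,\psi$ is eventually true, the third item provides a fixed witness for which $\psi$ is eventually true, and the converse is immediate. In particular $\langle\mathcal R,X\rangle\models\Phi$. ∎

**Corollary 4.2** (Muchnik's conjecture). *The field of real algebraic numbers is not $2$-self-definable.*

*Proof.* Every $X_f$ is definable in $\mathbb R_{\rm alg}$, so Theorem 4.1 applies to any proposed criterion. ∎

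### 4.2. Groups with a field

**Proposition 4.3.** *An o-minimal group of finite signature which has a field is not $2$-self-definable.*

*Proof.* Let $\mathcal M$ be such a group, with signature $L$, and suppose that $\Phi$ is a criterion for binary relations. By Lemma 2.3 all elements are definable, so $M$ is countable. Let $J$ be a bounded open interval carrying a field. Let $\mathcal R$ be $J$ with all the relations on it which are definable in $\mathcal M$. This structure satisfies the hypotheses of Theorem 4.1. It therefore suffices to translate $\Phi$, uniformly for all $X\subseteq J^2$, into a sentence about $\langle\mathcal R,X\rangle$.

Call a formula $\varphi(x)$ *bounded* if it consists of quantifiers on variables $z$ restricted to $J$, followed by a Boolean combination of $L$-formulas $\theta_i(x,z)$ and atoms $X(z_j,z_l)$. Here $x$ and $z$ are tuples. A bounded sentence is a sentence about $\langle\mathcal R,X\rangle$. We show that every formula is equivalent to a bounded one when $X\subseteq J^2$. Only the existential quantifier needs an argument.

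Apply Theorem 2.2(2) in the elementary extensions of $\mathcal M$, and recall that the endpoints of $J$ are definable. By compactness there are $L$-formulas $\theta_i'(u,z)$ such that, for every $x$, some tuple $u$ from $J$ satisfies the $L$-formula
$$\sigma(x,u):\qquad\forall z\in J\ \bigwedge_i\bigl(\theta_i(x,z)\leftrightarrow\theta'_i(u,z)\bigr).$$
Replacing each $\theta_i$ by $\theta'_i$ in $\varphi$ gives a bounded formula $\varphi'(u)$. Then $\exists x_1\,\varphi(x)$ is equivalent to
$$\exists u\in J\ \bigl((\exists x_1\,\sigma(x,u))\wedge\varphi'(u)\bigr),$$
which becomes bounded once the restricted quantifiers are moved to the front. ∎

### 4.3. Nonarchimedean groups

In this subsection $\mathcal M$ is a nonarchimedean o-minimal group of finite signature $L$. We assume that it has no field and that all its elements are definable.

Fix $a>0$ such that $H=\{b\in M:b>na\text{ for all }n\in\mathbb N\}$ is nonempty. The set $H$ is closed under division by positive integers. For $N\ge2$ and $b\in H$, a tuple $(u_1,\dots,u_k)$ is *$(N,b)$-sparse* if $Nu_{i-1}\le u_i\le b$ for $1\le i\le k$, where $u_0=a$.

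**Lemma 4.4.** *For every definable $Y\subseteq M^k$ there are $N$ and $b\in H$ such that $1_Y$ is constant on the $(N,b)$-sparse tuples.*

*Proof.* Work in a sufficiently saturated and homogeneous elementary extension. Call $w$ *small* if $|w|<b$ for all $b\in H$. The small elements form a convex subgroup. Call a tuple *sparse* if it is $(N,b)$-sparse for all $N$ and $b$. We prove by induction on $k$ that

1. all sparse $k$-tuples have the same type;
2. if $u$ is a sparse $k$-tuple, every small $w\in\operatorname{dcl}(u)$ satisfies $|w|\le nu_k$ for some $n\in\mathbb N$.

The lemma follows from (1) by compactness. For $k=0$ both statements are clear, since $\operatorname{dcl}(\emptyset)=M$.

Let $u=(u',u_k)$ be sparse, and put $M'=\operatorname{dcl}(u')$ and $E=\{v:(u',v)\text{ is sparse}\}$. The set $E$ is convex, and it misses $M'$ by (2) for $u'$. By o-minimality all its elements have the same type over $M'$. This gives (1).

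Let $w=G(u_k)$ be small, where $G$ is definable over $M'$. Then $G(v)$ is small for every $v\in E$. By Theorem 2.2(1) applied to $M'$, the function $G$ is affine on an open interval which contains $E$ and has endpoints in $M'\cup\{\pm\infty\}$. By (2) for $u'$, this interval contains a positive integer multiple $v_0$ of $u_{k-1}$. The element
$$G(2v_0)-G(v_0)=G(u_k+v_0)-G(u_k)$$
belongs to $M'$ and is small. Its absolute value is thus less than $nv_0$ for some $n$.

The affine functions $G(x)+nx$ and $G(x)-nx$ are therefore increasing and decreasing respectively, so $|w-G(v_0)|\le nu_k$. It follows that $G(v_0)$ is a small element of $M'$, whence $|G(v_0)|\le u_k$. We conclude that $|w|\le(n+1)u_k$. ∎

**Proposition 4.5.** *Some nondefinable $X\subseteq M$ satisfies every sentence which is true of all finite subsets of $M$. In particular $\mathcal M$ is not $1$-self-definable.*

*Proof.* Enumerate the $L$-formulas as $\theta_0,\theta_1,\dots$ and the elements of $M$ as $c_0,c_1,\dots$. We construct integer multiples $a_n$ of $a$ and elements $b_n\in H$, starting from $a_{-1}=a$.

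At stage $n$, take each $\theta_i$ with $i\le n$, and each $k$ not exceeding its number of free variables. Replace these variables, in all possible ways, by $u_1,\dots,u_k$ or by elements $a_j,b_j,c_j$ with $j<n$. Choose $(N_n,\beta_n)$ satisfying Lemma 4.4 for the finitely many resulting subsets of the sets $M^k$. If $n>0$, we also require $N_n\ge N_{n-1}$ and $\beta_n\le b_{n-1}$. Put $a_n=N_na_{n-1}$ and $b_n=\beta_n/N_n$.

Let $X_n=\{a_j,b_j:j<n\}$ and $X=\bigcup_nX_n$. The set $X$ has order type $\omega+\omega^*$, so it is not definable. Every increasing tuple from $X\setminus X_n$ is $(N_n,\beta_n)$-sparse.

Call a formula *active* if it consists of quantifiers restricted to the new predicate, followed by an $L$-formula. For every active formula $\psi$ and every tuple $c$ from $M$, we claim that for all large $m$
$$\langle\mathcal M,X\rangle\models\psi(c)\iff\langle\mathcal M,X_m\rangle\models\psi(c).\tag{2}$$
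Choose $n$ such that the matrix of $\psi$ and the entries of $c$ are treated at stage $n$. Split each quantifier into a finite disjunction or conjunction over $X_n$ and a quantifier over the remaining elements. On those elements, the truth value of the matrix depends only on their relative order. So the two sides of (2) say that one fixed sentence holds in the linear orders $X\setminus X_n$ and $X_m\setminus X_n$. By the usual Ehrenfeucht–Fraïssé argument, a fixed sentence does not distinguish $\omega+\omega^*$ from long finite orders. This proves (2).

We now show that every formula is equivalent to an active one, simultaneously for $X$ and all $X_m$ with $m\ge1$. Atoms and connectives are clear. Let $\psi(x,y)$ be active with matrix $\theta(x,y,z)$. By uniform finiteness, there are definable functions $t_1,\dots,t_s$, with $s\geq 1$, whose values at $(x,z)$ include all boundary points of $\theta(x,M,z)$.

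Suppose that the predicate is finite and nonempty. Then the truth value of $\psi(x,\cdot)$ can change only at points $t_i(x,z)$ with $z$ taken from the predicate. If there is a witness $y$, there is therefore one of the form
$$t_i(x,z)\pm1\qquad\text{or}\qquad\tfrac12\bigl(t_i(x,z)+t_j(x,z')\bigr),$$
with $z,z'$ taken from the predicate. The existence of a witness of this form is an active formula $\psi^*(x)$. It implies $\exists y\,\psi$, and is equivalent to it for each $X_m$.

If $\psi(c,d)$ holds for $X$, then by (2) it holds for all large $X_m$. Hence so does $\psi^*(c)$, and by (2) again $\psi^*(c)$ holds for $X$. This completes the induction. Thus (2) holds for all sentences, which proves the proposition. ∎

## 5. A definable criterion for semilinearity

Let $K$ be a subfield of $\mathbb R$ and $V\subseteq\mathbb R$ a nonzero $K$-vector space. We use the maximum norm $|x|$ on $\mathbb R^n$, with open balls $B(x,r)$.

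A hyperplane $\sum\lambda_ix_i=c$ is *admissible* if all $\lambda_i\in K$ and $c\in V$. An *admissible flat* is a nonempty intersection of finitely many such hyperplanes, possibly $\mathbb R^n$ itself. A finite family of hyperplanes partitions $\mathbb R^n$ into convex *cells*, according to the signs of their equations.

A subset of $\mathbb R^n$ is *semilinear* if it is a union of cells of a finite family of admissible hyperplanes. A subset of $V^n$ is *semilinear*, or *$K$-semilinear*, if it is the trace of such a set.

Nonzero ordered $K$-vector spaces admit quantifier elimination [vdD98, Chapter 1]. Hence $V$ is an elementary substructure of the ordered $K$-vector space $\mathbb R$, and its semilinear relations are those definable with parameters. In particular, every nonempty semilinear subset of $\mathbb R^n$ meets $V^n$.

### 5.1. Strata

Following [BC21, BC22], a vector $v$ is a *stratum* of $Y\subseteq\mathbb R^n$ at $y$ if, inside some ball centred at $y$, the function $1_Y$ is invariant under translation by the real multiples of $v$. Let $\operatorname{Str}(y)$ be the set of strata at $y$, and put $\operatorname{Fl}(y)=y+\operatorname{Str}(y)$. The next lemma adapts facts from those papers to our scalars.

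**Lemma 5.1.** *Let $Y\subseteq\mathbb R^n$ be semilinear.*

1. *The map $\operatorname{Fl}$ takes finitely many values, all of which are admissible flats.*
2. *Every $y$ is the centre of a ball inside which $1_Y$ and $\operatorname{Fl}$ are invariant under translation by $\operatorname{Str}(y)$.*

*Proof.* In a ball around $y$, the set $Y$ coincides with $y+C$. Here $C$ is a cone defined by the linear parts of the hyperplanes through $y$, and it depends only on the cell of $y$. By homogeneity, $\operatorname{Str}(y)=\{v:C+v=C\}$, and this is a vector space.

By quantifier elimination, this space is a union of cells of homogeneous hyperplanes over $K$. It is the span of such a cell of maximal dimension, so it has a basis in $K^n$. It also contains the differences of points of the cell of $y$, and this cell meets $V^n$. This proves (1).

Let $v\in\operatorname{Str}(y)$, and let $x$ and $x+v$ lie in the ball. The germs of $Y$ at these two points are translates of each other, and $v$ is a stratum at both. This proves (2). ∎

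### 5.2. Characterization of semilinear relations

**Definition 5.2.** Let $X\subseteq V^n$, $x\in V^n$ and $r\in V_{>0}$. We say that $X$ is *ruled* in $B(x,r)$ if there is $w\in K^n\setminus\{0\}$ such that
$$y\in X\iff y+tw\in X$$
for all $y\in V^n$ and $t\in V$ with $y,\ y+tw\in B(x,r)$. The point $x$ is *singular* if this holds for no $r$.

A formula cannot refer to the points of $\mathbb R^n\setminus V^n$. The uniform radius in the next theorem controls $X$ near those points.

**Theorem 5.3.** *Let $n\ge1$, and let $X\subseteq V^n$ be contained in a closed orthant $Q$. Then $X$ is semilinear if and only if the following two conditions hold for some finite $F\subseteq V^n$.*

- (SS) *Every section $X\cap\{x_i=c\}$, with $c\in V$, is semilinear.*
- (UR) *For all $\varepsilon,\rho\in V_{>0}$ there is $r\in V_{>0}$ such that $X$ is ruled in $B(x,r)$ whenever $x\in V^n$, $|x|\le\rho$, and $|x-a|\ge\varepsilon$ for all $a\in F$.*

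*If $X$ is semilinear, one can take for $F$ its set of singular points.*

*Proof.* Assume that $X$ is semilinear, and fix hyperplanes defining it. Condition (SS) is clear. Let $y\in\mathbb R^n$ be such that $\{y\}$ is not a cell. The hyperplanes through $y$ are parallel to a common nonzero vector of $K^n$, so $X$ is ruled in every ball contained in some neighbourhood of $y$.

The cells reduced to a point are finite in number and lie in $V^n$. Hence the set $F$ of singular points is finite, and every $y\in\mathbb R^n\setminus F$ has a neighbourhood as above. Condition (UR) follows from the Lebesgue number lemma.

Conversely, assume (SS) and (UR). We proceed in three steps.

*Step 1: extension to $\mathbb R^n$.* Let $y\in\mathbb R^n\setminus F$. By (UR) and the density of $V$, the set $X$ is ruled in a ball $B(x,r)$ with $|x-y|<r/2$. Scale the direction $w$ so that $w_i=|w|=1$ for some $i$, and put $B_y=B(x,r/2)$.

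The map $z\mapsto z-(z_i-x_i)w$ sends $B_y\cap V^n$ into $B(x,r)\cap V^n\cap\{z_i=x_i\}$, and preserves $1_X$. By (SS), there is therefore a semilinear set $Y_y\subseteq\mathbb R^n$, invariant under $\mathbb Rw$, which agrees with $X$ on $B_y\cap V^n$.

Two such sets $Y_y$ and $Y_{y'}$ agree on $B_y\cap B_{y'}$, since the part of this box where they differ is semilinear and misses $V^n$. For the same reason $Y_y\cap B_y\subseteq Q$. Put
$$Y=X\cup\bigcup_{y\notin F}(Y_y\cap B_y).$$
Then $Y\subseteq Q$ and $Y\cap V^n=X$. Near each $y\notin F$, the set $Y$ coincides with a semilinear set, and $\operatorname{Str}(y)\ne\{0\}$. From now on $\operatorname{Fl}$ refers to $Y$ and is restricted to $\mathbb R^n\setminus F$.

*Step 2: $\operatorname{Fl}$ takes finitely many values.* Let $A\ne\mathbb R^n$ be a value, and let $\Sigma$ be the closure of $\operatorname{Fl}^{-1}(A)$ in $\mathbb R^n$. We have $\Sigma\subseteq Q$. By Lemma 5.1(2),

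$(*)$ every point of $\Sigma\setminus F$ is the midpoint of a nondegenerate segment contained in $\Sigma$.

The function $\sum_i|x_i|$ is linear on $Q$, and attains its minimum over $\Sigma$ on a compact set. Let $a$ be a point of this set with maximal Euclidean norm. It is not the midpoint of a nondegenerate segment in $\Sigma$, so $a\in F$.

Fix $\varepsilon>0$, independently of $A$, such that the closed balls of radius $\varepsilon$ around the points of $F$ are disjoint. Let $\Omega$ be the union of their boundaries. The compact set $\Sigma\cap\overline{B(a,\varepsilon)}$ is not reduced to $a$, since $a$ is a limit of points of $\operatorname{Fl}^{-1}(A)$. By $(*)$, a point of this set at maximal Euclidean distance from $a$ lies in $\Omega$.

Thus $\operatorname{Fl}$ takes the value $A$ in every neighbourhood of $\Omega$. But $\Omega$ is compact and misses $F$. By Lemma 5.1(1), it has a neighbourhood on which $\operatorname{Fl}$ takes finitely many values.

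*Step 3: conclusion.* Choose finitely many admissible hyperplanes such that each value of $\operatorname{Fl}$, and each point of $F$, is an intersection of some of them. Let $C$ be a cell which is not a point of $F$. Then $C$ misses $F$.

For $x\in C$ we have $C\subseteq\operatorname{Fl}(x)$, because this flat is a union of cells. By Lemma 5.1(2), the function $1_Y$ is locally constant on the convex set $C$, hence constant. So $Y$ is a union of cells, and $X$ is semilinear. ∎

### 5.3. Defining semilinearity

The *ring of multipliers* of a subgroup $V\subseteq\mathbb R$ is $\{\lambda\in\mathbb R:\lambda V\subseteq V\}$. In this subsection we assume that it equals $K$.

**Lemma 5.4.** *There is a formula $\operatorname{Rul}(x,r)$ in the signature $\{+,<,X\}$, depending only on $n$, which implies that $X$ is ruled in $B(x,r)$. The converse holds when $X$ is semilinear.*

*Proof.* We use the standard rule of definable choice. From a set $Z\subseteq V$ select its minimum if there is one. Otherwise select $(a+b)/2$, where $a=\inf Z$ and $b$ is the largest element with $(a,b)\cap V\subseteq Z$, provided that $a$ and $b$ exist in $V$ and $a<b$. In $V^n$ select the coordinates one after the other. This rule is first-order in $+,<,Z$. It selects at most one element of $Z$, and exactly one if $Z$ is nonempty, bounded and semilinear.

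Call $v\in V^n$ a *period* if $1_X(y)=1_X(y+v)$ whenever $y,\ y+v\in B(x,r)\cap V^n$. For $t>0$, let $\gamma_i(t)$ be the element selected among the periods $v$ with $v_i=|v|=t$. The formula $\operatorname{Rul}(x,r)$ says that $r>0$ and that, for some $i$ and some $s>0$, the map $\gamma_i$ is defined on $(0,s)\cap V$ and
$$\gamma_i(t+t')=\gamma_i(t)+\gamma_i(t')\qquad\text{whenever }t,t'>0\text{ and }t+t'<s .$$

Suppose this holds. Each coordinate of $\gamma_i$ extends to an additive map $V\to V$ bounded by $|t|$, which is therefore multiplication by a real number $w_j$. As $w_jV\subseteq V$, we get $w\in K^n$, and $w_i=1$. The vector $tw$ is a period for all small $t>0$ in $V$. By convexity of the ball, it is a period for all $t\in V$. So $X$ is ruled.

Conversely, let $X$ be semilinear and ruled in $B(x,r)$, in a direction $w$ with $w_i=|w|=1$. Then $\gamma_i$ is defined on $V_{>0}$, and its graph is semilinear. On some interval $(0,s)$ it thus has the form $t\mapsto tw'+c$. Since $|\gamma_i(t)|=t$, we have $c=0$, so the formula holds. ∎

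**Theorem 5.5.** *For every $n$ there is a sentence $\Psi_n$ in the signature $\{+,<,X\}$ with the following property. If $V\subseteq\mathbb R$ is a nonzero subgroup whose ring of multipliers $K$ is a field, and $X\subseteq V^n$, then $\langle V,+,<,X\rangle\models\Psi_n$ if and only if $X$ is $K$-semilinear.*

*Proof.* Let $\Psi_0$ be a true sentence. For each of the $2^n$ closed orthants $Q$, form $\operatorname{Rul}$ for the relation $X\cap Q$, and put $F=\{x:\neg\exists r\operatorname{Rul}(x,r)\}$. The sentence $\Psi_n$ states that, for each $Q$,

- every section of $X\cap Q$, viewed as a subset of $V^{n-1}$, satisfies $\Psi_{n-1}$;
- $F$ is bounded, and the distances between its distinct points have a positive lower bound;
- (UR) holds for $F$, with $\operatorname{Rul}$ in place of "ruled".

The second item is equivalent to the finiteness of $F$. If $\Psi_n$ holds, then by induction, Lemma 5.4 and Theorem 5.3, each $X\cap Q$ is semilinear, and so is $X$. If $X$ is semilinear, then by Lemma 5.4 the set $F$ consists of the singular points of $X\cap Q$, and Theorem 5.3 shows that $\Psi_n$ holds. ∎

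## 6. Application to the classification of o-minimal groups

**Theorem 6.1.** *Let $\mathcal M$ be an o-minimal expansion of an ordered group $\langle M,+,<,1\rangle$, in a finite signature. The following are equivalent.*

1. *$\mathcal M$ is self-definable.*
2. *$\mathcal M$ is $2$-self-definable.*
3. *Up to isomorphism, $M$ is a subgroup $V$ of $\mathbb R$ whose ring of multipliers $K$ is a field, and the definable relations of $\mathcal M$ are exactly the $K$-semilinear relations on $V$.*

*Proof.* Theorem 5.5 gives $(3)\Rightarrow(1)$, and $(1)\Rightarrow(2)$ is trivial.

Assume (2). All elements are definable by Lemma 2.3. The structure has no field by Proposition 4.3, and it is archimedean by Proposition 4.5. By Hölder's theorem, we may assume that $M$ is a divisible subgroup $V$ of $\mathbb R$ and that the constant is the real number $1$.

*Definable relations are semilinear.* A definable partial endomorphism is monotone and additive where defined, so it is multiplication by a real number. Let $K_0$ be the set of these numbers. It is a subring of $\mathbb R$. It is closed under inverses, since a continuous strictly monotone definable function maps intervals of $V$ onto intervals of $V$. By divisibility, $V$ is a $K_0$-vector space.

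By Theorem 2.2(1), the finitely many symbols of $\mathcal M$ are definable in this ordered vector space from finitely many parameters. The $K_0$-span of these parameters and $1$ is an elementary substructure of the vector space, hence of $\mathcal M$. As all elements are definable, this span is $V$.

So $V$ has finite dimension over $K_0$. The ring of multipliers satisfies $K_0\subseteq K\subseteq V$, so it is a finite-dimensional domain over $K_0$, hence a field. Every definable relation is $K_0$-semilinear, and therefore $K$-semilinear.

*Semilinear relations are definable.* It suffices to define multiplication by each $\lambda\in K$. Rewrite the criterion for binary relations as a sentence $\Phi$ in the signature of ordered $K$-vector spaces, with parameters from $V$ and the predicate $X$. Let $\Lambda$ be the set of real numbers $\lambda$ such that $\Phi$ holds in $\mathbb R$ when $X$ is the line $y=\lambda x$. This set is semialgebraic.

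Since $V$ is an elementary substructure of the ordered $K$-vector space $\mathbb R$, an element of $K$ belongs to $\Lambda$ exactly when multiplication by it is definable in $\mathcal M$. Thus $\Lambda$ contains $\mathbb Q$, and being semialgebraic it is cofinite. For any $\lambda\in K$, some integer $m$ therefore satisfies $\lambda+m\in\Lambda$. Multiplication by $\lambda+m$ is definable, and so is multiplication by $\lambda$. ∎

**Example 6.2.** The structure $\langle\mathbb Q,+,<,1\rangle$ is self-definable. So is every finitely generated subfield of $\mathbb R$, equipped with $+$, $<$, $1$ and multiplication by each generator.

For irrational $\alpha$, the structure $\langle\mathbb Q+\mathbb Q\alpha,+,<,1,\alpha\rangle$ is self-definable if and only if $\alpha$ is not quadratic. Indeed, its definable relations are the $\mathbb Q$-semilinear ones, while its ring of multipliers is $\mathbb Q(\alpha)$ if $\alpha$ is quadratic and $\mathbb Q$ otherwise.

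**Remark 6.3.** The arity $2$ cannot be lowered in Corollary 4.2 or Theorem 6.1. The definable subsets of the field $\mathbb R_{\rm alg}$ are its semilinear subsets, for $V=K=\mathbb R_{\rm alg}$. The sentence $\Psi_1$ therefore shows that this field is $1$-self-definable.
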